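\documentclass[12pt]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\proj}{{\mathbb P}}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\Mbar}{\overline{\mathcal{M}}_{0,b}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\abar}{\bar{\alpha}}

\begin{document}

\title[]{Kodaira dimension of the gonality loci of spin curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14H10, Secondary 14H51, 14E08}
\keywords{tetragonal curve, theta characteristic, moduli space, Kodaira dimension}

\begin{abstract}
We prove that for each $d\geq4$ the moduli space of $d$-gonal curves with a theta characteristic
is of general type in large genus. For $d\leq3$ it is unirational.
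\end{abstract}

\maketitle


\section{Introduction}\label{sec:intro}

Let $\mathcal{S}_g$ be the moduli space of spin curves of genus $g$,
that is, of smooth curves $C$ with a line bundle $\theta$ such that $\theta^2\simeq K_C$.
We denote by $\mathcal{S}_{g,d}\subset\mathcal{S}_g$ the inverse image of the $d$-gonal locus of $\mathcal{M}_g$.
The $d$-gonal locus is unirational for $d\leq5$ (\cite{A-C}).
Ma \cite{Ma} proved that the tetragonal locus is rational for about half of the genera,
and asked at which gonality results of this kind come to an end.
In this article we answer the corresponding question for spin curves.
The end comes already at tetragonal curves.

\begin{theorem}\label{main}
$(1)$ For every $d\geq4$ there is a number $g_0(d)$ such that for $g\geq g_0(d)$
every irreducible component of $\mathcal{S}_{g,d}$, even or odd, is of general type.

$(2)$ If $d\leq3$ and $g\geq5$, every irreducible component of $\mathcal{S}_{g,d}$ is unirational.
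\end{theorem}

Thus a general tetragonal or pentagonal curve of large genus can be written down with free parameters,
but after a theta characteristic is chosen it does not lie on any rational curve in $\mathcal{S}_{g,d}$.
The same follows for full level $2$ structures, whose moduli space dominates that of spin curves.
We have not computed $g_0(d)$, and the proof is too wasteful to locate the genus where the transition occurs.
Nor does the theorem say anything about the tetragonal loci left open in \cite{Ma}.

The space $\mathcal{S}_g$ itself is of general type for $g\geq12$, by Farkas \cite{Fa1} and Farkas--Verra \cite{F-V}.
This does not pass to $\mathcal{S}_{g,d}$, whose codimension is about $g$.
The theorem of \cite{Fa2} on non-uniruled subvarieties of $\mathcal{M}_g$ applies in codimension less than $g/1250$.
For the Kodaira dimension of Hurwitz spaces see also \cite{F-M}.
Part (2) is included to show that the bound $d\geq4$ is sharp.
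It is classical for $d=2$, and the even trigonal case is closely related to
the construction of Takagi--Zucconi \cite{T-Z} by rational curves on the quintic del Pezzo threefold.

The numerical reason for part (1) is easy to state when $d=4$.
Let us ignore the higher boundary divisors and terms of relative size $1/g$.
Then the canonical class of $\mathcal{S}_{g,4}$ is
\begin{equation*}
12\lambda-\tfrac{3}{2}\delta-\tfrac{1}{2}\alpha
=\tfrac{1}{4}\lambda+\tfrac{1}{2}(4\lambda-\alpha)+\tfrac{3}{2}\left(\tfrac{13}{2}\lambda-\delta\right),
\end{equation*}
where $\alpha$ is the part of the boundary $\delta$ along which $\theta$ stays locally free.
Here $4\lambda-\alpha$ is the theta-null class used in \cite{Fa1},
and $\frac{13}{2}\lambda-\delta$ is a combination of the Maroni and Casnati--Ekedahl classes studied in \cite{Pa}.

To make a proof out of this, we regard a spin cover as a local system on the punctured line,
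with monodromy in the group of signed permutations.
Each irreducible representation of the monodromy group gives a vector bundle on ${\proj}^1$;
for the symmetric group such bundles appear in \cite{D-P} and \cite{C-V-Z}.
By an argument of Landesman--Litt \cite{L-L} the bundle is close to balanced,
and we use this to attach an effective divisor to the representation.
No parity or divisibility condition is needed.
Three of these divisors produce many pluricanonical forms.
As in Harris--Mumford \cite{H-M}, one must then show that the forms are regular on a smooth model,
and we check this at every divisor of such a model.

The ground field is ${\C}$.
The local systems are introduced in \S \ref{sec:spin} and their degenerations in \S \ref{sec:boundary}.
The effective divisors are constructed in \S \ref{sec:effective}.
The two parts of Theorem \ref{main} are proved in \S \ref{sec:general type} and \S \ref{sec:trigonal}.

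\vspace{0.3cm}

\textbf{Notation.}
We put $b=2g+2d-2$.
For a real number $x$, we write $\{x\}$ for its fractional part and $\|x\|$ for its distance from ${\Z}$.
A ${\Q}$-divisor class is called effective if a positive multiple of it has a nonzero section.


\section{Spin covers}\label{sec:spin}

In this section $d\geq3$.

\subsection{Monodromy}\label{ssec:monodromy}

Let $W_d\subset{\rm GL}_d$ be the group of signed permutation matrices, with its projection $W_d\to{\Sy}_d$.
A subgroup of $W_d$ is called transitive if its image in ${\Sy}_d$ is so.
By a \textit{quarter turn} we mean an element which acts as $e_i\mapsto e_j\mapsto -e_i$ for some $i\ne j$
and fixes the other basis vectors.

Let $f\colon C\to{\proj}^1$ be a simply branched cover of degree $d$ and genus $g$.
Its branch divisor $B$ has degree $b$.
If $\theta$ is a theta characteristic of $C$, then $df$ trivializes
the square of $\theta\otimes f^{\ast}{\sheaf}(1)$ outside the ramification points.
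This defines a $\{\pm1\}$-local system with monodromy $-1$ around each ramification point,
and each such local system comes from a unique $\theta$.
Its direct image on ${\proj}^1\backslash B$ has monodromy in $W_d$, and the local monodromies are quarter turns.
Hence the triples $(C, f, \theta)$ with given $B$ correspond to
the $W_d$-conjugacy classes of tuples $(r_1,\dots,r_b)$ of quarter turns
which have product $1$ and generate a transitive group.

As $B$ varies, these triples form an unramified cover of the orbifold $\mathcal{M}_{0,b}/{\Sy}_b$.
A half twist of two adjacent branch points acts by $(r, r')\mapsto(rr'r^{-1}, r)$.
We fix a component $\mathcal{H}$ of this cover,
and denote by $G\subset W_d$ the group generated by a tuple in $\mathcal{H}$.
When $g>(d-1)^2$, the pencil $f$ is unique by the Castelnuovo--Severi inequality.
So for large $g$ every component of $\mathcal{S}_{g,d}$ is birational to some $\mathcal{H}$.

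\begin{lemma}\label{irreducible}
A transitive subgroup $\Gamma\subset W_d$ generated by quarter turns
maps onto ${\Sy}_d$ and acts irreducibly on ${\C}^d$.
In particular, its centralizer in $W_d$ is $\{\pm1\}$.
\end{lemma}

\begin{proof}
A transitive permutation group generated by transpositions is ${\Sy}_d$.
Conjugating the square of a quarter turn, we find in $\Gamma$ all changes of two signs.
Since $d\geq3$, these act on the lines ${\C}e_i$ by distinct characters.
The lines are permuted transitively by $\Gamma$.
\end{proof}

\subsection{Splitting types}\label{ssec:splitting}

A point of $\mathcal{H}$ gives a connected $G$-cover $q\colon Y\to{\proj}^1$.
We have $q^{\ast}B=4\tilde{B}$ with $\tilde{B}$ reduced.
For an irreducible representation $\rho$ of $G$ of dimension $N$, we set
\begin{equation*}
\mathcal{E}_{\rho}=(q_{\ast}{\sheaf}_Y(\tilde{B})\otimes\rho)^G.
\end{equation*}
This is a vector bundle with a logarithmic connection whose monodromy is $\rho$.
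In a coordinate $x$ centered at a branch point it has a frame $x^{\alpha_j}v_j$,
where the $v_j$ are flat multivalued sections and
\begin{equation*}
\alpha_1,\dots,\alpha_N\in\{-\tfrac14,\ 0,\ \tfrac14,\ \tfrac12\}.
\end{equation*}
These exponents are the same at all branch points.
Indeed, $G$ contains all changes of two signs and maps onto ${\Sy}_d$, so all quarter turns are conjugate under $G$.
For $\rho={\C}^d$ we have $\mathcal{E}_{\rho}=f_{\ast}\theta\otimes{\sheaf}(1)$.
For the standard representation of ${\Sy}_d$ we have $\mathcal{E}_{\rho}=f_{\ast}{\sheaf}_C/{\sheaf}$.

The following is a case of a theorem of Landesman--Litt \cite{L-L}.
In genus $0$ the proof is short.

\begin{lemma}\label{gap}
At a general point of $\mathcal{H}$, write $\mathcal{E}_{\rho}=\bigoplus_j{\sheaf}(m_j)$ with $m_1\geq\dots\geq m_N$.
Then $m_j-m_{j+1}\leq1$ for all $j$.
\end{lemma}

\begin{proof}
Take a family of these $G$-covers over a base $U$ \'etale over $\mathcal{M}_{0,b}$, with constant splitting type.
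On a fiber of ${\proj}^1\times U\to U$, the bundle $T_{{\proj}^1\times U}(-\log B)$ is
an extension of a trivial bundle by $T_{{\proj}^1}(-B)$.
It has no cohomology, because the Kodaira--Spencer map is bijective.
So its dual is ${\sheaf}(1)^{b-2}$.
Suppose $m_j-m_{j+1}\geq2$, and let $\mathcal{E}'\subset\mathcal{E}_{\rho}$ be the sum of the first $j$ summands.
Then the second fundamental form
\begin{equation*}
\mathcal{E}'\to(\mathcal{E}_{\rho}/\mathcal{E}')\otimes\Omega^1_{{\proj}^1\times U}(\log B)
\end{equation*}
vanishes on each fiber for degree reasons.
Thus the connection preserves $\mathcal{E}'$, which contradicts the irreducibility of $\rho$.
\end{proof}


\section{Degenerations}\label{sec:boundary}

Until the end of \S \ref{sec:general type} we assume that $d\geq4$ is fixed and $b$ is large.
Let $X$ be a smooth projective model of $\mathcal{H}$ on which the branch map
\begin{equation*}
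\mu : X\to Q={\Mbar}/{\Sy}_b
\end{equation*}
is a morphism. It is generically finite.

\subsection{The stable curve of a divisor}\label{ssec:tree}

Let $E\subset X$ be a prime divisor, with equation $z=0$ near a general point of it.
After a base change $z=\varpi^e$ the branch points can be ordered,
and they have a stable limit $P_E\in{\Mbar}$.
The monodromy around $E$ induces an automorphism $\sigma$ of $P_E$, which may permute the marked points.

We fix a component of $P_E$, called the \textit{root}, such that
each connected component of its complement carries at most $b/2$ marked points.
A node of $P_E$ will be identified with the set $S$ of marked points that it separates from the root.
Thus $2\leq|S|\leq b/2$. A node has two further invariants:
\begin{itemize}
\item its \textit{length} $t_S\in{\Q}_{>0}$, defined by the local equation $xy=z^{t_S}$ of the family;
\item the monodromy $\gamma_S\in G$ along a loop around $S$ in a nearby fiber, defined up to conjugacy.
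It is a product of $|S|$ quarter turns.
\end{itemize}
The smoothing parameter of a node is governed by the tensor product of its two tangent lines.
Therefore
\begin{equation}\label{eqn:integrality}
kt_S\in{\Z} \quad \textrm{if $\sigma^k$ is the identity on both components through $S$}.
\end{equation}

Given a number $w_S$ for each node of each $P_E$, we define a divisor on $X$ by
\begin{equation*}
[w_S]=\sum_E\Bigl(\sum_{S\in P_E}w_St_S\Bigr)E.
\end{equation*}
Put $\psi_S=|S|(b-|S|)/(b-1)$.
On ${\Mbar}$, the sum $\psi$ of the cotangent classes $\psi_k$ equals $\sum_S\psi_S\delta_S$,
and $K_{\Mbar}+\delta=\psi-\delta$ is ample.
The latter is the pullback of an ample ${\Q}$-divisor $\kappa=K_Q+\Delta_Q$,
where $\Delta_Q$ is the reduced boundary of $Q$. Hence
\begin{equation}\label{eqn:kappa}
\mu^{\ast}\kappa\sim_{\Q}[\psi_S-1].
\end{equation}
We define the numbers $A(E)$ by the ramification formula
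\begin{equation}\label{eqn:discrepancy}
K_X=\mu^{\ast}\kappa+\sum_E(A(E)-1)E.
\end{equation}

\subsection{Automorphisms}\label{ssec:age}

The automorphism $\sigma$ acts on the tangent space
$\bigoplus_vH^1(P_v, T_{P_v}(-D_v))$ of the stratum of $P_E$ in ${\Mbar}$.
Here $P_v$ runs over the components of $P_E$, and $D_v$ is the set of special points of $P_v$.
Recall that the age of a linear map with eigenvalues $\exp(2\pi i\beta_l)$, $0\leq\beta_l<1$, is $\sum_l\beta_l$.
The estimates below are the same for $\sigma$ and $\sigma^{-1}$,
so we need not distinguish between the tangent and cotangent spaces.

\begin{lemma}\label{age}
The number $A(E)$ is at least the age of $\sigma$ on the stratum. In particular $A(E)\geq0$.
If $P_E$ is smooth and $\sigma=1$, then $A(E)\geq1$.
\end{lemma}

\begin{proof}
Choose coordinates on ${\Mbar}$ at $P_E$ consisting of equations $q_S$ of the boundary divisors
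and of $\sigma$-eigenfunctions $y_l$.
Then $K_{\Mbar}+\delta$ is generated by $\bigwedge_Sd\log q_S\wedge\bigwedge_ldy_l$.
The pullback of $y_l$ is $z^{\beta_l}$ times a holomorphic function on $X$.
So $dy_l$ is $z^{\beta_l}$ times a $1$-form with logarithmic poles along $E$,
while $d\log q_S$ has logarithmic poles. This gives the first assertion.
In the last case $\mu$ lifts locally to $\mathcal{M}_{0,b}$, and the pullback of the generator is holomorphic.
\end{proof}

\begin{lemma}\label{small age}
Suppose $A(E)<1$.

$(1)$ A component on which $\sigma$ is not the identity has at most $8$ special points.

$(2)$ The lengths of the nodes in a $\sigma$-orbit add up to at least $1/24$.

$(3)$ Suppose that $\sigma$ acts on a component $P_v$ with order $m\geq2$ and fixes a node on it.
Let $n\geq m$ be the number of the other special points of $P_v$. Then $m\leq4$, and
\begin{equation*}
A(E)\geq\frac{m-1}{2} \quad (n>m), \qquad A(E)\geq\frac{(m-1)(m-2)}{2m} \quad (n=m).
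\end{equation*}
\end{lemma}

\begin{proof}
If $\sigma$ moves $P_v$, the orbit of $P_v$ contributes at least $(|D_v|-3)/2$ to the age.
Hence $|D_v|\leq4$, and the first return map of $P_v$ has order $\leq4$.

Suppose that $\sigma$ acts on $P_v$ with order $m\geq2$, and let $k\geq1$ be the number of free orbits in $D_v$.
We have
\begin{equation*}
H^1(T_{P_v}(-D_v))=\Bigl(\bigoplus_{x\in D_v}T_xP_v\Bigr)\Big/H^0(T_{P_v}).
\end{equation*}
A free orbit has age $(m-1)/2$, and $H^0(T_{P_v})$ has age $1$.
Thus $k(m-1)\leq3$, so that $m\leq4$ and $|D_v|\leq km+2\leq8$. This proves (1).

If the orbit of a node has $k$ elements, it follows that $\sigma^{24k}$ is the identity on both components through it.
So (2) follows from \eqref{eqn:integrality}.

In (3), put the node at $\infty$ and the other fixed point at $0$.
Then we only have to divide the sum of the other $n$ tangent lines by dilations and translations.
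These have age $0$ and at most $(m-1)/m$ respectively.
If $0$ is a special point, its tangent line cancels the translations.
This gives both estimates.
\end{proof}


\section{Effective divisors from representations}\label{sec:effective}

Let $\rho$ be an irreducible representation of $G$ of dimension $N$,
with exponents $\alpha_j$ as in \S \ref{ssec:splitting}. Let $\abar$ be their mean.
For a node $S$, let $\exp(2\pi i\alpha^S_j)$ be the eigenvalues of the monodromy around $S$,
with the same sign convention as for the $\alpha_j$. We define
\begin{equation}\label{eqn:def h}
h(\rho)=\frac12\sum_{j=1}^N(\alpha_j-\abar)^2, \qquad
h_S(\rho)=\max_{c\in\mathbb{R}}\ \frac12\sum_{j=1}^N\Bigl(\|\alpha_j^S-c\|^2-(c-|S|\abar)^2\Bigr).
\end{equation}
Taking $c=|S|\abar$ shows that $h_S(\rho)\geq0$.
The function of $c$ in \eqref{eqn:def h} is piecewise linear and tends to $-\infty$ on both sides,
so its maximum is attained at a break point $c_S$. Then
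\begin{equation}\label{eqn:cS}
u_S:=c_S-\tfrac12\ \in\ \frac{1}{{\rm ord}(\gamma_S)}{\Z}, \qquad \bigl|c_S-|S|\abar\bigr|\leq\tfrac12.
\end{equation}

We need one more invariant of a divisor $E$.
Let $\Gamma_0\subset G$ be the monodromy group of the root of $P_E$ minus its special points.
Let $\Gamma_1\subset\Gamma_0$ be the normal subgroup generated by the loops around the marked points on the root.
Suppose that $\Gamma_1$ is not transitive.
If the root has $b_0$ marked points and $n_0$ nodes, the shortest of which has length $t$, we set
\begin{equation}\label{eqn:def gain}
\zeta(E)=\frac{t}{|G|}\max\Bigl\{0,\ \frac{b_0}{2d-2}-n_0-d^2\Bigr\}.
\end{equation}
When $\Gamma_1$ is transitive, we set $\zeta(E)=0$.

\begin{proposition}\label{effective}
There is a constant $C$ depending only on $d$ such that the class
\begin{equation*}
D_{\rho}=\bigl[\,h(\rho)\psi_S-h_S(\rho)+C|S|/b\,\bigr]
\end{equation*}
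is effective.
If $\rho$ is the standard representation of ${\Sy}_d$, then even $D_{\rho}-\sum_E\zeta(E)E$ is effective.
\end{proposition}

\begin{proof}
We may remove from $X$ a closed set of codimension $2$ and pass to a finite cover $T$.
So we may assume that $T$ is smooth and carries a family $\pi\colon P\to T$ of stable curves with sections $s_1,\dots,s_b$,
and an admissible $G$-cover $q\colon Y\to P$ (\cite{A-C-V}) whose ramification divisor $\tilde{B}$ is a union of sections.
We may also assume that the singular fibers lie over disjoint smooth divisors, along which the family is equisingular.
Put $B=\sum_ks_k$ and $\omega=\omega_{\pi}$.
We compute in ${\rm Pic}(T)\otimes{\Q}$, writing $D\cdot D'$ for $\pi_{\ast}(D\cdot D')$ and omitting pullbacks from $X$.
Thus
\begin{equation*}
s_k^2=-\psi_k, \qquad s_k\cdot\omega=\psi_k, \qquad \omega^2=-[1], \qquad \psi=[\psi_S].
\end{equation*}

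\textit{Step 1: a sheaf with few sections.}
Fix $k$. Let $L=as_k+V$, where $a\in{\Z}$ and $V$ is supported on the singular fibers with $q^{\ast}V$ Cartier.
The degree of $L$ on the subcurve beyond a node $S$ can be any multiple of $1/{\rm ord}(\gamma_S)$.
By \eqref{eqn:cS} we can choose $V$ so that this degree is $u_S$ for all $S$. Set
\begin{equation*}
M={\sheaf}_Y(\tilde{B}+q^{\ast}L), \qquad \mathcal{F}=(q_{\ast}M\otimes\rho)^G.
\end{equation*}
The sheaf $\mathcal{F}$ is flat over $T$, and it is $\mathcal{E}_{\rho}(a)$ on a general fiber.
We choose $a$ so that the lowest summand of $\mathcal{E}_{\rho}(a)$ is ${\sheaf}(-1)$.
By Lemma \ref{gap} all summands have degree $\leq N-2$.
So $R^1\pi_{\ast}\mathcal{F}$ is a torsion sheaf, whose associated divisor we call $R$,
and $\pi_{\ast}\mathcal{F}$ has rank $n\leq N^2$.
The class
\begin{equation*}
D=L-\abar B-\omega/2
\end{equation*}
has degree $\nu=n/N$ on the fibers, and degree $d_S=c_S-|S|\abar$ beyond a node $S$.

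\textit{Step 2: Riemann--Roch.}
The Grothendieck--Riemann--Roch formula for the family of orbifold curves $[Y/G]\to T$ (\cite{Ch}, \cite{Ts}) reads
\begin{equation*}
c_1(R\pi_{\ast}\mathcal{F})=\sum_{j=1}^N\Bigl(
\frac{(L-\alpha_jB)\cdot(L-\alpha_jB-\omega)}{2}+\frac{\omega^2}{12}
+\frac{[\,{\rm B}_2(\{\alpha^S_j-u_S\})\,]}{2}\Bigr),
\end{equation*}
where ${\rm B}_2(x)=(x-\frac12)^2-\frac{1}{12}$ is the Bernoulli polynomial.
Completing the squares, we obtain
\begin{equation}\label{eqn:GRR}
c_1(\pi_{\ast}\mathcal{F})-R=\frac{N}{2}D^2-h(\rho)\psi+\frac12\Bigl[\,\sum_j\|\alpha^S_j-c_S\|^2\Bigr].
\end{equation}
Since the fibers have genus $0$, we can write $D=\nu s_k+V'+\pi^{\ast}D'$,
with $V'$ supported on the singular fibers and disjoint from $s_k$.
Let $\epsilon_S$ be $1$ if $k\in S$ and $0$ otherwise.
Then $V'$ has degree $d_S-\nu\epsilon_S$ beyond $S$, so that $V'^2=-[(d_S-\nu\epsilon_S)^2]$. Hence
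\begin{equation}\label{eqn:D2}
\frac{N}{2}D^2-nD\cdot s_k=\frac{N\nu^2}{2}\psi_k-\frac{N}{2}\bigl[(d_S-\nu\epsilon_S)^2\bigr].
\end{equation}

\textit{Step 3: a Wronskian.}
Choose a section $\tilde{s}\subset Y$ over $s_k$, and filter $\pi_{\ast}\mathcal{F}$ by the order of vanishing along $\tilde{s}$.
Only orders $m<4N$ occur, by the bound on the summands of $\mathcal{E}_{\rho}(a)$.
The $m$-th graded piece injects into the sum of $N$ copies of $M(-m\tilde{s})|_{\tilde{s}}$,
a line bundle of class
\begin{equation*}
L\cdot s_k+\frac{m-1}{4}\psi_k=D\cdot s_k+\Bigl(\frac{m+1}{4}-\abar\Bigr)\psi_k.
\end{equation*}
Take a nonzero maximal minor of each of these injections.
Since $\psi_k$ is effective, we see that $nD\cdot s_k+C_1\psi_k-c_1(\pi_{\ast}\mathcal{F})$ is effective
for a constant $C_1$ depending only on $N$.
By \eqref{eqn:GRR}, \eqref{eqn:D2} and $|d_S|\leq\frac12$, the class
\begin{equation}\label{eqn:one point}
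h(\rho)\psi-[h_S(\rho)]+C_2(\psi_k+[\epsilon_S])-R
\end{equation}
is effective for another such constant $C_2$.
The average of $\psi_k+[\epsilon_S]$ over $k$ is $[\psi_S+|S|]/b$, and $\psi_S\leq|S|$.
This proves the first assertion.

\textit{Step 4: the divisor $R$.}
Let $\rho$ be the standard representation, so that $\abar=1/(2d-2)$.
By \eqref{eqn:one point} it remains to show that $R\geq\sum_E\zeta(E)E$.
Suppose $\zeta(E)>0$.
We restrict the family to a general arc ${\rm Spec}\,{\C}[[\varpi]]$ transversal to a divisor of $T$ over $E$,
with ramification index $e$.
Let $\tau\geq et/|G|$ be the least thickness of the nodes of $Y$ lying over the nodes of the root.
Modulo $\varpi^{\tau}$, the part of $Y$ over the root is a smooth curve glued to the rest along sections.
So a section of $M\otimes\rho$ on this part which vanishes at the nodes extends by zero.

Since $\Gamma_1$ is not transitive, $\rho^{\Gamma_1}$ is a nonzero representation of $\Gamma_0$.
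The $\Gamma_0$-equivariant local sections which take values in $\rho^{\Gamma_1}$ and vanish at the nodes
form a vector bundle on the root over ${\C}[\varpi]/\varpi^{\tau}$.
Its exponents at the marked points are $0$.
So its slope is at least $a-\sum_Su_S-n_0$, the sum running over the nodes on the root.
We have $a\geq b\abar-1$ because $\nu\geq0$, and $u_S\leq|S|\abar$ by \eqref{eqn:cS}.
Hence the slope is at least $b_0\abar-n_0-1$, and
$H^0(\mathcal{F}/\varpi^{\tau}\mathcal{F})$ has length at least $\tau(b_0\abar-n_0)$.
On the other hand, this length is at most $\tau n$ plus the length of $R^1\pi_{\ast}\mathcal{F}$.
Since $n\leq d^2$, the length of $R^1\pi_{\ast}\mathcal{F}$ is at least $e\zeta(E)$.
\end{proof}


\section{The case $d\geq4$}\label{sec:general type}

In this section we prove Theorem \ref{main} (1).
We use three irreducible representations of $G$:
\begin{itemize}
\item $\rho_0={\C}^d$, the representation by signed permutations;
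\item $\rho_1$, the standard representation of ${\Sy}_d$; and
\item $\rho_2$, the representation of ${\Sy}_d$ for the partition $(\lceil d/2\rceil, \lfloor d/2\rfloor)$.
\end{itemize}

\subsection{Choice of coefficients}\label{ssec:weights}

A node $S$ with $|S|=2$ is called a \textit{pair}.
Its two quarter turns are either \textit{equal}, or \textit{inverse},
or act on \textit{disjoint} sets of basis vectors, or are \textit{overlapping} in one basis vector.
We put $\ell_S=1, 2, 2, 3$ in these four cases.
If the $k$-th power of the half twist fixes the two quarter turns, then $\ell_S$ divides $k$.

For positive rational numbers $c_0, c_1, c_2$ we set
\begin{equation*}
w=\sum_{i=0}^2c_ih(\rho_i), \qquad a^0_S=(1-w)|S|-1+\sum_{i=0}^2c_ih_S(\rho_i).
\end{equation*}

\begin{lemma}\label{weights}
One can choose $c_0, c_1, c_2$, depending only on $d$, so that $w\leq11/20$ and the following hold.

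$(1)$ If $S$ is a pair, then $a^0_S>2/\ell_S$.

$(2)$ If $|S|\geq3$, then $a^0_S>1$.

$(3)$ If $|S|=4$ and $\gamma_S$ is nontrivial in ${\Sy}_d$, then $a^0_S>4/3$.

$(4)$ If $|S|\geq6$, then $a^0_S>39/20$.
\end{lemma}

\begin{proof}
The nonzero exponents of $\rho_0$ are $\pm\frac14$, so $\abar=0$ and $h(\rho_0)=1/16$.
We take $c_0=4$.
Putting $c=0$ in \eqref{eqn:def h} gives $4h_S(\rho_0)\geq2\sum_j\|\alpha^S_j\|^2$.
To the right side, a signed cycle of $\gamma_S$ contributes
$1/4$ if it is a quarter turn, $1/2$ if it is a reflection,
at least $4/9$ if it has length $3$, and at least $5/8$ if it is longer.

Next let $\rho$ be $\rho_1$ or $\rho_2$.
Let $\chi$, $\chi_3$, $\chi_{22}$ be the values of its character on the cycle types $(2)$, $(3)$, $(2,2)$, divided by $N$.
A proportion $p=(1-\chi)/2$ of the exponents are $\frac12$ and the others are $0$.
So $\abar=p/2$ and $h(\rho)=N(1-\chi^2)/32$. Put
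\begin{equation*}
x=\frac{\chi_{22}-\chi^2}{1-\chi^2}, \qquad x'=\frac{\chi_3-\chi^2}{1-\chi^2}.
\end{equation*}
The sum of all transpositions acts as a scalar. Taking the trace of its square, we get
\begin{equation}\label{eqn:central}
1+2(d-2)x'+\tbinom{d-2}{2}x=0.
\end{equation}
For $\rho_1$ we have $x=x_1:=-1/(d-2)$ and $p=1/(d-1)$.
For $\rho_2$ the content formula gives $\chi=(n-2)/(2n-1)$ with $n=\lceil d/2\rceil$, so $p\leq1/2$.
Since $\rho_2$ does not contain the sign representation of ${\Sy}_3$, we have $\chi_3=(3\chi-1)/2$.
Then \eqref{eqn:central} becomes
\begin{equation*}
\tbinom{d-2}{2}(1+\chi)\,x=d-3-(2d-3)\chi.
\end{equation*}
The right side is positive for $d\geq4$, so $\rho_2$ has $x=x_2>0$.

Putting $c=\frac12$ in \eqref{eqn:def h} for $\rho_1$ and $\rho_2$, we obtain the following lower bounds for a pair.
\begin{equation*}
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccc}
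 & \textrm{equal} & \textrm{inverse} & \textrm{disjoint} & \textrm{overlapping} \\ \hline
4h_S(\rho_0) & 1 & 0 & 1/2 & 4/9 \\
h_S(\rho)/h(\rho) & 4 & 4 & 2+2x & (44+64x')/27
\end{array}
\end{equation*}
Write $y_i=c_ih(\rho_i)$ for $i=1, 2$ and $y=y_1+y_2$, so that $w=\frac14+y$.
For the first three types of pairs, $a^0_S$ is at least
\begin{equation}\label{eqn:three pairs}
\tfrac32+2y, \qquad \tfrac12+2y, \qquad 1+2(y_1x_1+y_2x_2).
\end{equation}

We first choose $y_1, y_2>0$ with $y=1/4$ and $y_1x_1+y_2x_2=0$.
Then $w=1/2$, and the numbers \eqref{eqn:three pairs} are exactly $2/\ell_S$.
We claim that all the other inequalities hold strictly.
For an overlapping pair, \eqref{eqn:central} gives
\begin{equation*}
a^0_S\geq\frac49+\frac{1}{4\cdot27}\Bigl(44-\frac{32}{d-2}\Bigr)\geq\frac{19}{27}>\frac23.
\end{equation*}

Let $|S|=3$. Then $\gamma_S$ has determinant $1$ and is odd in ${\Sy}_d$.
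Unless it is a quarter turn, we have $4h_S(\rho_0)>1/2$ and hence $a^0_S>1$.
If it is a quarter turn, $c=\frac12$ gives $h_S(\rho)/h(\rho)\geq(5-9p)/(1-p)$.
This is $\geq1$ for $\rho_2$ and $>1$ for $\rho_1$, so $a^0_S>\frac12+\frac14+\frac14$.

Let $|S|=4$. If the even permutation underlying $\gamma_S$ is nontrivial,
then $4h_S(\rho_0)\geq4/9$ and $a^0_S\geq13/9$.
If it is trivial, $c=\frac12$ gives $h_S(\rho_1)>0$ because $0<4\abar<1$, and so $a^0_S>1$.

For $|S|\geq5$ we just use $a^0_S\geq(1-w)|S|-1$. This proves the claim.

Now increase $y_2$ slightly.
This increases the three numbers \eqref{eqn:three pairs}, and the strict inequalities remain valid.
\end{proof}

\subsection{Pluricanonical forms}\label{ssec:forms}

With $c_i$ as in Lemma \ref{weights} and $C$ as in Proposition \ref{effective}, we put
\begin{equation*}
a_S=\Bigl(1-\frac1b\Bigr)(\psi_S-1)-\sum_{i=0}^2c_i\Bigl(h(\rho_i)\psi_S-h_S(\rho_i)+\frac{C|S|}{b}\Bigr).
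\end{equation*}
By \eqref{eqn:kappa} we have
\begin{equation}\label{eqn:decomposition}
\mu^{\ast}\kappa-[a_S]\sim_{\Q}\frac1b\,\mu^{\ast}\kappa+\sum_{i=0}^2c_iD_{\rho_i}.
\end{equation}
Since $\psi_S\geq|S|/2$ and $w\leq11/20$, for large $b$ we have $a_S\geq|S|/5-1$ for all $S$.
When $|S|$ is bounded, $a_S$ tends to $a^0_S$ as $b\to\infty$.
So we may assume that
\begin{equation}\label{eqn:aS}
\textrm{$a_S$ satisfies (1)--(4) of Lemma \ref{weights}, and $a_S\geq24$ if $|S|\geq125$.}
\end{equation}
In particular $a_S>2/3$ for all $S$, and $a_S>1$ unless $S$ is an overlapping pair.

We call a prime divisor $E\subset X$ \textit{bad} if
\begin{equation*}
A(E)+\sum_{S\in P_E}a_St_S<1.
\end{equation*}
By \eqref{eqn:discrepancy}, a section of a multiple of $\mu^{\ast}\kappa-[a_S]$ is
a rational pluricanonical form on $X$ whose poles lie on the bad divisors.

\begin{lemma}\label{bad}
Let $b$ be large and $E$ be bad.
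Then $\sigma$ is the identity on the root of $P_E$, and the root carries at least one and at most five nodes.
Each node $S$ on the root is one of the following.

$({\rm a})$ A pair, with $t_S\in\frac12{\Z}$.

$({\rm b})$ $|S|=3$, $t_S=1/3$, and $\sigma$ permutes the three points cyclically.

$({\rm c})$ $|S|=4$, $t_S=1/2$, and $\gamma_S$ is trivial in ${\Sy}_d$.
The set $S$ is the union of two pairs of length $1/4$ exchanged by $\sigma$, and one of them is overlapping.
\end{lemma}

\begin{proof}
Lemma \ref{small age} applies to $E$.
By its part (2) and \eqref{eqn:aS}, all nodes have $|S|<125$.
So the root has more than $8$ special points, and $\sigma$ is the identity on it.
It carries a node by Lemma \ref{age}.

Let $S$ be such a node and $P_v$ be the other component through it.
Let $m\leq4$ be the order of $\sigma$ on $P_v$, and $n$ be the number of special points of $P_v$ other than $S$.
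By \eqref{eqn:integrality} we have $t_S\in\frac1m{\Z}$.
Thus $a_St_S>1/6$, which bounds the number of nodes on the root.
If $S$ is a pair, we are in case (a).

Suppose $|S|\geq3$. Then $a_St_S>1/m$, so $m\geq2$.
By Lemma \ref{small age} (3) we must have $n=m\in\{2, 3\}$, and $A(E)\geq1/3$ when $m=3$.
The $n$ special points are permuted cyclically, so $m$ divides $|S|$.
If $|S|\geq6$, these points are nodes, and they contribute more than $\frac23\cdot\frac{1}{24}$ to $\sum a_St_S$.
This is impossible, because
\begin{equation*}
\frac{39}{40}+\frac{1}{36}>1, \qquad \frac13+\frac{39}{60}+\frac{1}{36}>1.
\end{equation*}
If $|S|=3$, then $m=3$ and $t_S<2/3$, which is case (b).

Finally let $|S|=4$. Then $m=2$ and $t_S=1/2$.
The two other special points of $P_v$ are pairs $S'$, $S''$ of the same length $t'$,
and $t'\in\frac14{\Z}$ by \eqref{eqn:integrality}.
From $a_S/2+(a_{S'}+a_{S''})t'<1$ we get $t'=1/4$, $a_S<4/3$ and $a_{S'}+a_{S''}<2$.
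By \eqref{eqn:aS} this is case (c).
\end{proof}

We divide the bad divisors into two classes, according to whether
the group $\Gamma_1$ of \S \ref{sec:effective} is transitive or not.
Let $Z$ be the sum of those for which it is not.
For a component $E$ of $Z$, Lemma \ref{bad} shows that
$b_0\geq b-20$, $n_0\leq5$ and $t\geq1/3$ in \eqref{eqn:def gain}.
Hence $c_1\zeta(E)\geq1$ when $b$ is large.
Since $\mu^{\ast}\kappa$ is big, \eqref{eqn:decomposition} and Proposition \ref{effective} imply that
\begin{equation*}
\Lambda=\mu^{\ast}\kappa-[a_S]-Z
\end{equation*}
is big.
So Theorem \ref{main} (1) is a consequence of the following.

\begin{proposition}\label{extension}
A section $\eta$ of a positive multiple of $\Lambda$ is a holomorphic pluricanonical form on $X$.
\end{proposition}

\begin{proof}
By \eqref{eqn:discrepancy} and $A(E)\geq0$, the form $\eta$ has no pole along $Z$.
Let $E$ be a bad divisor with $\Gamma_1$ transitive.
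We normalize three marked points on the root to $0, 1, \infty$.
As $\sigma$ is the identity on the root, a loop around $E$ moves the branch points by a braid $\varphi$
supported in disjoint discs, one around each node on the root.
This braid fixes the monodromy tuple up to conjugation by an element of $W_d$.
That element centralizes $\Gamma_1$, so it is $\pm1$ by Lemma \ref{irreducible}.
Thus $\varphi$ fixes the tuple itself.
We go through the cases of Lemma \ref{bad}.

In case (a), $\varphi$ acts in the disc as $2t_S$ half twists.
So $\ell_S$ divides $2t_S$, and $a_St_S>1$. This is a contradiction.

In case (c), $\varphi^2$ acts as the full twist around $S$ composed with a half twist of each of the two pairs.
The full twist is conjugation by $\gamma_S$, which is trivial in ${\Sy}_d$.
The half twist changes the two transpositions of an overlapping pair.
This is again a contradiction.

So all nodes are of type (b).
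In each disc $\varphi$ is the rotation by one third of a turn.
For suitable generators it acts by $(r_1, r_2, r_3)\mapsto(r_2, r_3, \gamma_S^{-1}r_1\gamma_S)$,
and therefore $r_1=r_2=r_3$.
We also see that $\mu(E)$ has codimension $\geq2$ in $Q$,
since the component beyond $S$ has four special points with a fixed cross ratio.
As this holds for every remaining bad divisor, there is a closed set $Q'\subset Q$ of codimension $\geq2$
such that $\eta$ is holomorphic outside $\mu^{-1}(Q')$.

Let $U\subset X$ be a small neighborhood of a general point of $E$.
The $b-3$ branch points other than $0, 1, \infty$ define a holomorphic map $\beta$
from $U$ to a small polydisc $\Omega\subset{\rm Sym}^{b-3}{\proj}^1$.
The center of $\Omega$ is a divisor with a triple point for each node of $P_E$.
The local fundamental group of the complement of the discriminant in $\Omega$ is
a product of braid groups on three strings.
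It fixes the monodromy tuple, because the three quarter turns in each disc are equal.
So the tuple defines a single-valued meromorphic map $s\colon\Omega\dashrightarrow X$,
and $s\circ\beta$ is the inclusion of $U$.
Outside a subset of codimension $2$, the natural map $\Omega\dashrightarrow Q$ is holomorphic and avoids $Q'$.
Hence $s^{\ast}\eta$ is holomorphic in codimension $1$, and so on all of $\Omega$ by Hartogs' theorem.
Therefore $\eta=\beta^{\ast}s^{\ast}\eta$ is holomorphic on $U$.
\end{proof}


\section{The case $d\leq3$}\label{sec:trigonal}

A theta characteristic of a hyperelliptic curve is determined by a subset of the branch points.
So each component of $\mathcal{S}_{g,2}$ is dominated by $\mathcal{M}_{0,2g+2}$.
The proof of Theorem \ref{main} is completed by the following.

\begin{proposition}\label{trigonal}
Every component of $\mathcal{S}_{g,3}$ is unirational for $g\geq5$.
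\end{proposition}

\begin{proof}
Let $(C, f, \theta)$ be a general member of a component.
By duality, $\mathcal{W}=f_{\ast}\theta\otimes{\sheaf}(1)$ has a nondegenerate symmetric form,
for which $f_{\ast}{\sheaf}_C$ acts by self-adjoint endomorphisms.
By Lemma \ref{gap}, $\mathcal{W}$ is ${\sheaf}^3$ or ${\sheaf}(1)\oplus{\sheaf}\oplus{\sheaf}(-1)$,
and in each case the form is unique up to isomorphism.
By the same lemma,
\begin{equation*}
f_{\ast}{\sheaf}_C={\sheaf}\oplus{\sheaf}(-a)\oplus{\sheaf}(-a'), \qquad a\leq a'\leq a+1.
\end{equation*}
Let $\xi$ be a general traceless section of $f_{\ast}{\sheaf}_C(a)$.
We view it as a section of ${\rm Sym}^2_0\mathcal{W}(a)$,
where ${\rm Sym}^2_0\mathcal{W}$ is the bundle of traceless self-adjoint endomorphisms.
The component of $\xi^2$ in the last summand is a form of degree $n=2a-a'\in\{a-1, a\}$.
It is one of the four free coefficients of the triple cover (\cite{Mi}),
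so its zeros $x_1,\dots,x_n$ are simple and are not branch points.
At $x_i$ the endomorphism $\xi$ is nonzero and semisimple with a double eigenvalue.
If $v_i$ is an eigenvector for the simple eigenvalue, this means that
\begin{equation}\label{eqn:linear conditions}
\xi(x_i)\in{\C}\cdot\bigl(3v_i\otimes v_i-(v_i, v_i)\bigr), \qquad i=1,\dots,n.
\end{equation}

We claim that these $4n$ linear conditions on $H^0({\rm Sym}^2_0\mathcal{W}(a))$ are independent.
The summands of ${\rm Sym}^2_0\mathcal{W}$ have degree $\geq-2$.
So the evaluation at $x_1,\dots,x_n$ is surjective unless $\mathcal{W}\ne{\sheaf}^3$ and $a=a'$.
In the exceptional case, let $e$ be the section of $\theta$, which spans the isotropic line ${\sheaf}(1)\subset\mathcal{W}$.
The image of the evaluation is a hyperplane $\sum_i\lambda_i(\xi(x_i)e, e)=0$ with all $\lambda_i\ne0$.
It suffices to see that $(v_i, e)\ne0$, namely that $e$ does not vanish at the point of $C$ corresponding to $v_i$.
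Since $a=a'$, such a point determines $\xi$ up to scalar.
So only finitely many members of the pencil of $\xi$ are excluded, and the claim follows.

Hence the data $(\xi, x_i, [v_i])$ satisfying \eqref{eqn:linear conditions} form,
near the given one, a vector bundle $I$ over an open set of $({\proj}\mathcal{W})^n$.
The variety $I$ is rational.
For such data, $\xi(x_i)$ has eigenvalues $(2\tau_i, -\tau_i, -\tau_i)$.
Let $\tau$ be a form of degree $a$ interpolating the $\tau_i$, and $c$ be a form with zeros $x_1,\dots,x_n$.
Then
\begin{equation*}
\xi'=\bigl(\xi^2-\tfrac13{\rm tr}\,\xi^2-\tau\xi\bigr)/c
\end{equation*}
is a regular section of ${\rm Sym}^2_0\mathcal{W}(a')$.
Near the given point, $1, \xi, \xi'$ span a subbundle of $\mathcal{E}nd\,\mathcal{W}$.
It is a subalgebra, because it is so at the generic point of ${\proj}^1$.
Its spectrum is a smooth triple cover, on which $\mathcal{W}(-1)$ is a line bundle,
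and the symmetric form makes this line bundle a theta characteristic.
We obtain a rational map $I\dashrightarrow\mathcal{S}_{g,3}$ whose image contains $(C, \theta)$.
There are only two such families, one for each $\mathcal{W}$, so one of them dominates the given component.
\end{proof}


\begin{thebibliography}{99}

\bibitem{A-C-V}Abramovich, D.; Corti, A.; Vistoli, A.
\textit{Twisted bundles and admissible covers.}
Comm. Algebra \textbf{31} (2003), 3547--3618.

\bibitem{A-C}Arbarello, E.; Cornalba, M.
\textit{Footnotes to a paper of Beniamino Segre.}
Math. Ann. \textbf{256} (1981), 341--362.

\bibitem{C-V-Z}Castryck, W.; Vermeulen, F.; Zhao, Y.
\textit{Scrollar invariants, syzygies and representations of the symmetric group.}
J. Reine Angew. Math. \textbf{796} (2023), 117--159.

\bibitem{Ch}Chiodo, A.
\textit{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots.}
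Compositio Math. \textbf{144} (2008), 1461--1496.

\bibitem{D-P}Deopurkar, A.; Patel, A.
\textit{Syzygy divisors on Hurwitz spaces.}
Contemp. Math. \textbf{703} (2018), 209--222.

\bibitem{Fa1}Farkas, G.
\textit{The birational type of the moduli space of even spin curves.}
Adv. Math. \textbf{223} (2010), 433--443.

\bibitem{Fa2}Farkas, G.
\textit{The covering genus of the moduli space of curves.}
arXiv:2612.11623.

\bibitem{F-M}Farkas, G.; Mullane, S.
\textit{On the Kodaira dimension of Hurwitz spaces.}
Math. Z. \textbf{300} (2022), 3417--3432.

\bibitem{F-V}Farkas, G.; Verra, A.
\textit{The geometry of the moduli space of odd spin curves.}
Ann. of Math. \textbf{180} (2014), 927--970.

\bibitem{H-M}Harris, J.; Mumford, D.
\textit{On the Kodaira dimension of the moduli space of curves.}
Invent. Math. \textbf{67} (1982), 23--86.

\bibitem{L-L}Landesman, A.; Litt, D.
\textit{Geometric local systems on very general curves and isomonodromy.}
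J. Amer. Math. Soc. \textbf{37} (2024), 683--729.

\bibitem{Ma}Ma, S.
\textit{Rationality of some tetragonal loci.}
Algebraic Geometry \textbf{1} (2014), 271--289.

\bibitem{Mi}Miranda, R.
\textit{Triple covers in algebraic geometry.}
Amer. J. Math. \textbf{107} (1985), 1123--1158.

\bibitem{Pa}Patel, A.
\textit{Special codimension one loci in Hurwitz spaces.}
arXiv:1508.06016.

\bibitem{T-Z}Takagi, H.; Zucconi, F.
\textit{Spin curves and Scorza quartics.}
Math. Ann. \textbf{349} (2011), 623--645.

\bibitem{Ts}Tseng, H.-H.
\textit{Orbifold quantum Riemann--Roch, Lefschetz and Serre.}
Geom. Topol. \textbf{14} (2010), 1--81.

\end{thebibliography}
\end{document}
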